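\documentclass{amsart}
\usepackage{amssymb}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\1{{\mathbf 1}}
\def\cE{{\mathcal E}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\eps{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\numberwithin{equation}{section}

\title[Essential spectral radius and Jackson networks]{The essential spectral radius via large deviations: duality, and Jackson networks of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For Markov processes satisfying a sample path large deviation principle, Ignatiouk-Robert expressed the essential spectral radius through the cheapest loop avoiding the origin. She assumed convexity of the limiting state space, an integral form of the rate function and two-sided bounds on the integrand. We replace these hypotheses by one local communication condition, which cannot be omitted, and we prove a dual formula in terms of homogeneous functions. The dual formula gives the essential spectral radius of every open Jackson network, a quantity previously computed for at most two queues and in special cases. For ergodic networks we also compute the essential spectral radius of the semigroup on $L^p$, $1<p<\infty$, and we find the routing matrices for which it always determines the relaxation time.
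\end{abstract}
\maketitle

\section{Introduction}

The spectral radius $r^*$ of a Markov process $(X(t))$ on $E\subset\R^d$ measures the exponential decay of its transition probabilities between compact sets. The {\it essential spectral radius} $r^*_e$ is the infimum of the spectral radii of the processes obtained by killing $(X(t))$ on a compact set. For recurrent processes it governs the exponential moments of return times and limits the speed of convergence to equilibrium; see Malyshev and Spieksma~\cite{MS} and Wu~\cite{Wu}.

Suppose that the processes $Z_a(t)=X(at)/a$, $0\le t\le T$, satisfy a sample path large deviation principle with rate function $I_T$. Extending the results of \cite{MS} on random walks in $\Z_+$ and $\Z_+^2$, Ignatiouk-Robert~\cite[Theorem~2]{IR} proved that
\begin{equation}\label{loop}
\log r^*_e=-I^*_0,\qquad\text{where}\quad I^*_0=\inf_{\substack{\phi(0)=\phi(1)\\ \phi(t)\ne0,\ 0<t<1}}I_1(\phi)
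\end{equation}
and $\phi$ ranges over continuous paths. Her proof is a cluster expansion and requires several structural hypotheses, recalled in Section~\ref{s2}.

Each loop gives a lower bound on $r^*_e$, but an upper bound requires control of all loops, and \eqref{loop} has been hard to evaluate. The basic example is an ergodic Jackson network with service rates $\mu_i$, throughputs $\nu_i$ and routing matrix $Q$. With $G=(\mathrm{Id}-Q)^{-1}$, the question is whether
\begin{equation}\label{jack}
\log r^*_e=-\min_{1\le i\le d}\frac{(\sqrt{\mu_i}-\sqrt{\nu_i})^2}{G_{ii}} .
\end{equation}
This was proved in \cite{IR} for $d\le2$. For general $d$, Ignatiouk-Robert and Tibi~\cite{IT} proved the inequality ``$\ge$'' and raised the question of equality. They obtained equality when every column, or every row, of $Q$ has at most one non-zero entry, and in some further examples. They also showed that the upper bound given by their Lyapunov functions does not always match the lower bound.

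In this paper we prove \eqref{loop} without the structural hypotheses of \cite{IR}, and we add a dual formula in which every homogeneous function gives an upper bound on $r^*_e$. For ergodic Jackson networks the dual problem is solved by a linear function. This proves \eqref{jack} for all $d$ and all routing matrices. The same computation identifies the essential spectral radius of the semigroup in the sense of operator theory, with no reversibility assumption, and gives the relaxation time of every network without feedback.

\section{The main results}\label{s2}

The framework is that of \cite{IR}. The set $E\subset\R^d$ is closed and unbounded, and $m$ is a Radon measure on $E$ with full support. The process $(X(t))$ is strong Markov on $E$, with right continuous paths having left limits. For a compact set $K\subset E$ put
\[
\tau(K)=\inf\{t>0:X(t)\in K\},\qquad P^t_Kf(x)=\E_x\bigl(f(X(t));\,\tau(K)>t\bigr).
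\]
We assume that $P^t_Kf(x)$ is jointly measurable in $(t,x)$ for bounded Borel $f$. The limits $\lim_{a\to\infty}x_a/a$ with $x_a\in E$ form a closed cone $\cE$. We assume $E\subset\cE$, so that $Z_a$ takes its values in $\cE$.

\begin{defi}
The number $r^*_e$ is the infimum of the $r>0$ with the following property: for some compact $K\subset E$ and all compact $W\subset E\setminus K$, the function
\[
R_{K,r}\1_W=\int_0^\infty r^{-t}P^t_K\1_W\,dt
\]
is locally $m$-integrable on $E\setminus K$. Allowing only $K=\emptyset$ defines $r^*$.
\end{defi}

\noindent{\bf Assumption (L): large deviations.} {\it For every $T>0$ the family $(Z_a)$ satisfies the sample path large deviation principle in the Skorohod space $D([0,T],\cE)$ with a good rate function $I_T$} (see Section~\ref{s3}).

\medskip
We call $I_T(\phi)$ the {\it cost} of $\phi$. A path $\phi:[0,T]\to\cE$ with $T>0$ is {\it admissible} if it is continuous and never vanishes. For $x,y\in\cE\setminus\{0\}$ let $C(x,y)$ be the infimum of $T+I_T(\phi)$ over all admissible paths from $x$ to $y$, of any duration $T$.

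\medskip
\noindent{\bf Assumption (C): local communication.} {\it Every point of $\cE\setminus\{0\}$ has a neighborhood $O$ in $\cE\setminus\{0\}$ such that $C$ is bounded on $O\times O$.}

\medskip
Let $\cH$ be the set of continuous functions $V:\cE\to\R$ with $V(cx)=cV(x)$ for all $c>0$. For $V\in\cH$ define
\[
\theta(V)=\inf_{T,\phi}\frac{I_T(\phi)-V(\phi(T))+V(\phi(0))}{T},
\]
the infimum being over all admissible paths. Our first result needs only (L). It says that $\theta(V)$ is exactly the best rate achieved by Lyapunov functions that grow like $e^V$.

\begin{theorem}\label{t1}
Assume (L) and let $V\in\cH$. Then $\theta(V)$ is the supremum of the real numbers $\theta$ for which there exist a compact set $K\subset E$ and a Borel function $f>0$ on $E\setminus K$, bounded on bounded sets, such that
\begin{equation}\label{lyap}
P^t_Kf\le e^{-\theta t}f\ \text{ for all }t>0,\qquad \log f(x)=V(x)+o(|x|)\ \text{ as }|x|\to\infty .
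\end{equation}
Moreover, $\log r^*_e\le-\theta(V)$.
\end{theorem}

\begin{theorem}\label{t2}
Under (L) and (C),
\[
\log r^*_e=-I^*_0=-\sup_{V\in\cH}\theta(V).
\]
Under (L) alone the rate function does not determine $r^*_e$, even among irreducible ergodic Markov chains.
\end{theorem}

In \cite{IR} the first equality is proved under (L) and the following conditions. The set $\cE\setminus\{0\}$ is convex. The cost is $\int_0^TL(\phi,\dot\phi)\,dt$ on absolutely continuous paths and is infinite otherwise. Finally $l_1(v)\le L(x,v)\le l_2(v)$, where $l_1,l_2$ are convex, $l_1$ satisfies a growth condition and $l_2$ is finite near zero. These conditions imply (C), as one sees by following line segments at a small constant speed. Theorem~\ref{t2} also allows cones such as $\R^d$, half-spaces, non-convex wedges and finite unions of rays, and it does not require constant paths to have finite cost.

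\medskip
Consider now a Jackson network with $d$ single-server queues. Queue $i$ has external arrival rate $\lambda_i\ge0$ and service rate $\mu_i>0$. A customer served at $i$ joins queue $j$ with probability $q_{ij}$, where $q_{ii}=0$, and leaves with probability $q_{i0}=1-\sum_{j\geq1}q_{ij}$. Writing $e_i$ for the unit vectors and $e_0=0$, the generator on $\Z^d_+$ is
\[
\cG f(x)=\sum_{i=1}^d\lambda_i\bigl(f(x+e_i)-f(x)\bigr)+\sum_{i:\,x_i>0}\mu_i\sum_{j=0}^dq_{ij}\bigl(f(x-e_i+e_j)-f(x)\bigr).
\]

\noindent{\bf Assumption (J).} {\it The matrix $Q=(q_{ij})_{1\le i,j\le d}$ has spectral radius less than one, and all entries of $\nu=\lambda G$ are positive, where $G=(\mathrm{Id}-Q)^{-1}$.}

\medskip
This is the usual irreducibility assumption. Put $\rho_i=\nu_i/\mu_i$. The network is ergodic if and only if all $\rho_i<1$, and then its stationary law is $\pi(x)=\prod_i(1-\rho_i)\rho_i^{x_i}$; see \cite{Kelly}.

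\begin{theorem}\label{t3}
Assume (J). If the network is ergodic, then \eqref{jack} holds, and the supremum in Theorem~\ref{t2} is attained at $V(x)=\frac12\sum_ix_i\log(\mu_i/\nu_i)$. If it is not ergodic, then
\[
\log r^*_e=\log r^*=\inf_{\alpha\in\R^d}\sum_{i=1}^d\Bigl[\lambda_i(e^{\alpha_i}-1)+\mu_i\Bigl(\sum_{j=0}^dq_{ij}e^{\alpha_j-\alpha_i}-1\Bigr)^{+}\Bigr],
\]
with the convention $\alpha_0=0$.
\end{theorem}

In the non-ergodic case the value of $r^*$ is due to \cite{IR}, where the equality $r^*_e=r^*$ is obtained for $d=2$ from the results of \cite{IR00}.

For a bounded operator $S$, let $\|S\|_e$ be its distance to the compact operators, and let $r_{\rm ess}(S)=\lim_n\|S^n\|_e^{1/n}$. Write $P^t=e^{t\cG}$.

\begin{theorem}\label{t4}
Assume (J) and ergodicity. Let $1<p<\infty$ and $1/p+1/p'=1$. On $L^p(\pi)$ we have $r_{\rm ess}(P^t)=e^{-t\theta_p}$ for all $t>0$, where
\[
\theta_p=\min_{1\le i\le d}\frac{(\mu_i^{1/p}-\nu_i^{1/p})(\mu_i^{1/p'}-\nu_i^{1/p'})}{G_{ii}} .
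\]
In particular, $r^*_e$ is the essential spectral radius of $P^1$ on $L^2(\pi)$.
\end{theorem}

Let $\Pi f=\pi(f)$. The relaxation time is $1/\eta$, where
\[
\eta=-\lim_{t\to\infty}t^{-1}\log\|P^t-\Pi\|_{L^2(\pi)\to L^2(\pi)} .
\]

\begin{theorem}\label{t5}
Assume (J) and ergodicity. Then $\eta\le\theta_2$. If the directed graph $\{(i,j):q_{ij}>0\}$ has no cycle, then
\[
\eta=\theta_2=\min_i(\sqrt{\mu_i}-\sqrt{\nu_i})^2 .
\]
If this graph has a cycle, then $\eta<\theta_2$ for some ergodic network satisfying (J) with the same routing matrix.
\end{theorem}

For queues in series fed at the first station, the bottleneck formula was conjectured by Blanc~\cite{Blanc}, who proved it for two queues; see also Blanc and van Doorn~\cite{BvD} on relaxation times of networks. Dieker and Warren~\cite{DW} proved the conjecture, with the relaxation time defined through the probability of the empty state. Note that $\eta$ may exceed the Poincar\'e constant, which sees only the symmetrized network and is estimated in \cite{LS,MX}.

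We do not determine $\eta$ for networks with feedback. Nor do we know whether boundedness in (C) can be weakened to finiteness.

\medskip
The proofs have three main steps.

\noindent{\it 1. From homogeneous functions to Lyapunov functions.} We observe the process started at $x$ after a time proportional to $|x|$. On this scale Varadhan's lemma gives a drift inequality for $e^V$. Drift conditions with state-dependent time steps are classical; see Meyn and Tweedie~\cite{MT}. Matching the time scale to the distance from the origin is also the idea behind the expansion in \cite{IR}.

\noindent{\it 2. From loops to homogeneous functions.} Nearly optimal functions $V$ are value functions of a control problem. The model here is the duality between closed curves and subsolutions for Ma\~n\'e's critical value \cite{CIPP}.

\noindent{\it 3. A matrix inequality.} For a Jackson network, each face of the orthant leads to a bilinear form given by a Schur complement of $\mathrm{diag}(\nu)(\mathrm{Id}-Q)$. We bound this form from below by the contribution of the most heavily loaded queue of the face.

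\medskip
Section~\ref{s3} derives from (L) the properties of the rate function that we need. Theorems~\ref{t1} and~\ref{t2} are proved in Sections~\ref{s4} and~\ref{s5}, and Theorems~\ref{t3}--\ref{t5} in Section~\ref{s6}.

\section{Sample path large deviations}\label{s3}

We use the definitions of \cite{IR}. The function $I_T:D([0,T],\cE)\to[0,\infty]$ is {\it good} if $\{\phi:\phi(0)\in B,\ I_T(\phi)\le c\}$ is compact for all compact $B$ and all $c<\infty$. The {\it sample path large deviation principle} states that, for $x\in\cE$, open $O$ and closed $F$,
\begin{align}
\lim_{\eps\to0}\liminf_{a\to\infty}\inf_{|y-x|<\eps}\frac1a\log\P_{ay}(Z_a\in O)&\ge-\inf_{\phi\in O,\,\phi(0)=x}I_T(\phi),\label{lb}\\
\lim_{\eps\to0}\limsup_{a\to\infty}\sup_{|y-x|<\eps}\frac1a\log\P_{ay}(Z_a\in F)&\le-\inf_{\phi\in F,\,\phi(0)=x}I_T(\phi).\label{ub}
\end{align}
Whenever we write $\P_{ay}$, it is understood that $ay\in E$.

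In particular, an ordinary large deviation principle holds along every sequence $a_n\to\infty$, $y_n\to x$. Applying Varadhan's upper bound \cite[Section~4.3]{DZ} along such sequences gives
\begin{equation}\label{var}
\limsup_{a\to\infty}\sup_{y\in B}\frac1a\log\E_{ay}\bigl(e^{a\Psi(Z_a)};\,Z_a\in F\bigr)\le\sup_{\phi\in F,\,\phi(0)\in B}\bigl(\Psi(\phi)-I_T(\phi)\bigr)
\end{equation}
for compact $B\subset\cE$, closed $F$, and $\Psi$ bounded and continuous on $F$.

Recall that Skorohod convergence to a continuous path is uniform, and that $\psi\mapsto\|\psi-\phi\|_\infty$ is Skorohod continuous when $\phi$ is continuous; see \cite{Bill} for this topology. The next lemma replaces the integral representation of the cost.

\begin{lemma}\label{l31}
Under (L) the following hold.
\begin{itemize}
\item[(i)] $I_{cT}(c\phi(\cdot/c))=cI_T(\phi)$ for $c>0$.
\item[(ii)] Paths of finite cost are continuous. For continuous $\phi$ and $0<s<T$,
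\begin{equation}\label{add}
I_T(\phi)=I_s(\phi)+I_{T-s}(\phi(s+\cdot)).
\end{equation}
\item[(iii)] A path of finite cost on $[0,T]$ extends to any longer interval with the same cost.
\item[(iv)] Let $I_T(\phi)<\infty$ and $\delta>0$. Every $y\in\cE$ close enough to $\phi(0)$ is the starting point of a path $\psi$ with $\|\psi-\phi\|_\infty\le\delta$ and $I_T(\psi)\le I_T(\phi)+\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
As in \cite[Proposition~4.1]{IR}, (i) follows from $Z_a(t)=cZ_{ca}(t/c)$ and the uniqueness of rate functions.

We first prove \eqref{add} for any $\phi\in D([0,T],\cE)$ that is continuous at $s$. For a path $\psi$, let $\psi'$ be its restriction to $[0,s]$ and let $\psi''=\psi(s+\cdot)$. Then $\psi_n\to\phi$ if and only if $\psi_n'\to\phi'$ and $\psi_n''\to\phi''$. Thus, with $d_S$ the Skorohod metric, the sets
\[
O_{\delta,\eps}=\{\psi:d_S(\psi',\phi')<\delta,\ d_S(\psi'',\phi'')<\eps\}
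\]
form a base of neighborhoods of $\phi$. Let $x_a/a\to\phi(0)$. By the Markov property, $\P_{x_a}(Z_a\in O_{\delta,\eps})$ is the product of $\P_{x_a}(d_S(Z_a',\phi')<\delta)$ and a number lying between the infimum and the supremum of $\P_{ay}(d_S(Z_a,\phi'')<\eps)$ over $|y-\phi(s)|<\delta$. Apply $a^{-1}\log$ and let $a\to\infty$, $\delta\to0$, $\eps\to0$ in this order. By \eqref{lb}, \eqref{ub} and lower semicontinuity, the three quantities yield $-I_T(\phi)$, $-I_s(\phi')$ and $-I_{T-s}(\phi'')$, for upper and lower limits alike. This is \eqref{add}.

Suppose that a path $\phi$ of finite cost jumps at $s\in(0,T)$. Choose continuity points $s_n\uparrow s$, and $h\in(0,T-s)$ such that all $s_n+h$ are continuity points. The paths $\phi(s_n+\cdot)$ on $[0,h]$ have bounded starting points and cost at most $I_T(\phi)$. They have a jump of fixed size at the times $s-s_n\downarrow0$, so no subsequence converges. This contradicts goodness.

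Hence, for $T'>T$, the restriction map from $[0,T']$ to $[0,T]$ is continuous at every path of finite cost. That suffices for the contraction principle \cite[Section~4.2]{DZ}, which gives
\[
I_T(\phi)=\min\{I_{T'}(\psi):\psi=\phi\text{ on }[0,T]\}.
\]
This proves (iii) and excludes a jump at $T$, which completes (ii).

For (iv), apply \eqref{lb} to $\{\|\psi-\phi\|_\infty<\delta\}$. There is $\eps>0$ such that, for large $a$,
\[
\P_{az}(\|Z_a-\phi\|_\infty<\delta)\ge e^{-a(I_T(\phi)+\delta/2)}\quad\text{whenever }|z-\phi(0)|<\eps .
\]
If $|y-\phi(0)|<\eps$, compare this with \eqref{ub} at the point $y$ for the closed set $\{\|\psi-\phi\|_\infty\le\delta\}$.
\end{proof}

By (ii) and goodness, a family of paths on $[0,T]$ with bounded starting points and bounded costs is relatively compact for uniform convergence.

\begin{lemma}\label{l32}
Assume (L). For all $c,\delta>0$ there are $h\in(0,1]$ and $a_0$ such that
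\[
\P_x\Bigl(\sup_{t\le ha}|X(t)-x|\ge\delta a\Bigr)\le e^{-ca}\qquad\text{for all }x\in E,\ a\ge\max\{a_0,|x|\}.
\]
\end{lemma}

\begin{proof}
The paths with $|\phi(0)|\le1$ and $I_1(\phi)\le c+1$ are equicontinuous. By Lemma~\ref{l31}(iii), there is therefore $h\in(0,1]$ such that $|\phi(0)|\le1$ and $\sup_{t\le h}|\phi(t)-\phi(0)|\ge\delta$ imply $I_h(\phi)>c+1$. Now use \eqref{var} with $\Psi=0$.
\end{proof}

\section{Proof of Theorem~\ref{t1}}\label{s4}

\begin{lemma}\label{l41}
Assume (L). Let $V\in\cH$ and let $\theta'\le\theta(V)$ be real. There is $h>0$ with the following property. If $U:E\to\R$ is Borel, bounded on bounded sets, and $U(x)=V(x)+o(|x|)$, then
\[
\Gamma_U(x):=\log\E_x\sup_{0\le t\le h|x|}\exp\bigl(U(X(t))-U(x)+\theta't\bigr)=o(|x|).
\]
\end{lemma}

\begin{proof}
Taking $t=0$ shows $\Gamma_U\ge0$. Put $b=1+\max_{|x|=1}|V(x)|$ and $c=5b+2|\theta'|$. Let $h,a_0$ be given by Lemma~\ref{l32} for this $c$ and $\delta=1/2$. There is a constant $c_U$ with $|U(y)|\le b|y|+c_U$ on $E$. Let $|x|\ge a_0$ and $\Delta=\sup_{t\le h|x|}|X(t)-x|$.

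On $\{\Delta\ge|x|/2\}$ we have $t\le|x|\le2\Delta$ and $|X(t)|\le3\Delta$, so the exponent is at most $c\Delta+2c_U$. Lemma~\ref{l32} with $a=2s$ gives $\P_x(\Delta\ge s)\le e^{-2cs}$ for all $s\ge|x|/2$. Hence this event contributes at most $2e^{2c_U}$ to the expectation.

On $\{\Delta<|x|/2\}$ put $a=|x|$. Then $Z_a$ lies in the closed set $F$ of paths on $[0,h]$ whose norm stays in $[1/2,3/2]$. Uniformly on this event, the supremum of the exponent is $a\Psi(Z_a)+o(a)$, where
\[
\Psi(\psi)=\sup_{0\le t\le h}\bigl(V(\psi(t))-V(\psi(0))+\theta't\bigr).
\]
The functional $\Psi$ is bounded and continuous on $F$. If $\phi\in F$ has finite cost, its restrictions to the intervals $[0,t]$ are admissible. Since $\theta'\le\theta(V)$, this gives $\Psi(\phi)\le\sup_{t\le h}I_t(\phi)=I_h(\phi)$. By \eqref{var}, the second event contributes at most $e^{o(a)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
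Let $\theta<\theta'<\theta(V)$ and take $h$ from Lemma~\ref{l41}. Choose $a_1>0$ with $\Gamma_V(x)\le|x|$ for $|x|>a_1$, and put
\[
U(x)=V(x)+\omega(|x|),\qquad\omega(s)=\sup\{\Gamma_V(y):y\in E,\ a_1<|y|\le s\},
\]
where the supremum of the empty set is $0$. The function $\omega$ is finite, non-decreasing and $o(s)$, so Lemma~\ref{l41} also applies to $U$. Choose $N\ge a_1$ such that $\Gamma_U(x)\le(\theta'-\theta)h|x|-\log2$ for $|x|>N$, and let $K=\{x\in E:|x|\le N\}$. For $x\notin K$ we then have
\begin{equation}\label{drift}
\E_xe^{\theta h|x|+U(X(h|x|))}\le\tfrac12e^{U(x)},\qquad
\int_0^{h|x|}e^{\theta t}\,\E_xe^{V(X(t))}\,dt\le\frac{e^{U(x)}}{\theta'-\theta}.
\end{equation}
Define, for $x\notin K$,
\[
f(x)=\int_0^\infty e^{\theta t}P^t_Ke^V(x)\,dt .
\]
Right continuity of the paths gives $f>0$, and the semigroup property gives $P^t_Kf\le e^{-\theta t}f$.

Consider the stopping times $S_0=0$, $S_{n+1}=S_n+h|X(S_n)|$. As long as $S_n<\tau(K)$ we have $S_{n+1}-S_n\ge hN$, so the corresponding intervals $[S_n,S_{n+1})$ cover $[0,\tau(K))$. The strong Markov property and \eqref{drift} give
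\[
f(x)\le\frac1{\theta'-\theta}\sum_{n\ge0}\E_x\bigl(e^{\theta S_n+U(X(S_n))};\,S_n<\tau(K)\bigr)\le\frac{2e^{U(x)}}{\theta'-\theta}.
\]
So $f$ is bounded on bounded sets and $\log f\le V+o(|x|)$. By Lemma~\ref{l32}, for every $\delta>0$ the probability that $\sup_{t\le1}|X(t)-x|<\delta|x|$ tends to $1$ as $|x|\to\infty$. Keeping only $t\le1$ in the definition of $f$ therefore gives $\log f\ge V-o(|x|)$. This proves \eqref{lyap}.

For compact $W\subset E\setminus K$, the function $R_{K,e^{-\theta}}\1_W$ is at most a constant times $f$. Hence $\log r^*_e\le-\theta$, and so $\log r^*_e\le-\theta(V)$.

Conversely, suppose that \eqref{lyap} holds, and let $\phi$ be an admissible path of finite cost on $[0,T]$. Take $x_a/a\to\phi(0)$ and $0<\delta<\min_t|\phi(t)|$. For large $a$, the event $\|Z_a-\phi\|_\infty<\delta$ implies $\tau(K)>aT$. Hence
\[
e^{-\theta aT}f(x_a)\ge\P_{x_a}(\|Z_a-\phi\|_\infty<\delta)\inf_{|y-a\phi(T)|<a\delta}f(y).
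\]
Apply $a^{-1}\log$ and \eqref{lb}, and then let $\delta\to0$. We get $-\theta T+V(\phi(0))\ge-I_T(\phi)+V(\phi(T))$. Thus $\theta\le\theta(V)$.
\end{proof}

\section{Proof of Theorem~\ref{t2}}\label{s5}

Until Section~\ref{s53} we assume (L) and (C).

\begin{lemma}\label{l51}
The number $I^*_0$ is finite and equals the infimum of $I_T(\phi)/T$ over admissible paths with $\phi(0)=\phi(T)$. There is $M$ such that every admissible path satisfies
\begin{equation}\label{close}
I_T(\phi)\ge TI^*_0-M\bigl(|\phi(0)|+|\phi(T)|\bigr).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{l31}, $C$ satisfies the triangle inequality and $C(cx,cy)=cC(x,y)$. Write $x\sim y$ if $C(x,y)+C(y,x)<\infty$. By (C), this is an equivalence relation on $\cE\setminus\{0\}$ with open classes. Every connected subset therefore lies in one class. This applies to open rays and to the ranges of admissible paths.

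The equivalent pairs $(x,y)$ with $|x|,|y|\in[1,2]$ form a compact set. On this set $C$ is locally bounded, by (C) and the triangle inequality, so it is bounded by some $c_0$. Let $x\sim y$ and $2^k|x|\le|y|<2^{k+1}|x|$ with $k\ge0$. Passing through $2x,4x,\dots,2^kx$ shows that $C(x,y)$ and $C(y,x)$ are at most $c_0|x|(1+2+\dots+2^k)\le2c_0|y|$.

Let $J$ be the infimum in the statement; it is finite because $C(x,x)<\infty$. Any admissible path can be closed up into an admissible loop at an extra cost arbitrarily close to $C(\phi(T),\phi(0))$ or smaller. This gives \eqref{close} with $M=2c_0$ and with $J$ in place of $I^*_0$.

By scaling, $I^*_0\le J$. The only further competitors in \eqref{loop} are loops based at $0$. Applying the inequality just proved to their restrictions to $[\delta,1-\delta]$ and letting $\delta\to0$ shows that they cost at least $J$. Hence $I^*_0=J$.
\end{proof}

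\subsection{Lower bound $\log r^*_e\ge-I^*_0$}
As in \cite{IR}, we make the process follow a loop repeatedly. Let $\phi$ be an admissible loop at $x$, of duration $T$ and finite cost, and let $\theta>I_T(\phi)/T$. By (C) there are $\eps\in(0,|x|)$ and $c_1$ such that $C(y,x)<c_1$ on $B=\{y\in\cE:|y-x|\le\eps\}$. Choose an integer $n$ with $\theta nT\ge nI_T(\phi)+c_1+1$.

From $y\in B$, go to $x$ and then $n$ times around $\phi$. This gives an admissible path of duration $T_y\ge nT$ and cost at most $\theta nT-1$. Apply \eqref{lb} to a thin tube around it. We obtain $\delta_y>0$ and an open neighborhood $O_y$ of $y$ such that, for large $a$ and all $z\in O_y$,
\begin{equation}\label{round}
\P_{az}\bigl(Z_a(T_y)\in B,\ \ \delta_y\le|Z_a(t)|\le1/\delta_y\text{ for }t\le T_y\bigr)\ge e^{-a\theta nT}.
\end{equation}
Cover $B$ by finitely many $O_y$, and let $\delta$ be the least of the corresponding $\delta_y$.

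Let $K$ be any compact set. Fix $a$ so large that these finitely many estimates hold, that $m(E\cap aB)>0$, and that $K$ is disjoint from $aB$ and from
\[
W=\{z\in E:a\delta\le|z|\le a/\delta\}.
\]
Start the process in $E\cap aB$ and run it in rounds. In each round, select the first set $O_y$ of the cover that contains the current rescaled position, and require the event in \eqref{round}. The first $k+1$ rounds all succeed with probability at least $e^{-(k+1)a\theta nT}$. The last of them begins no earlier than $kanT$ and lasts at least $anT$, and the process stays in $W$ throughout.

Each round thus contributes at least $anTe^{-a\theta nT}$ to $R_{K,e^{-\theta}}\1_W$. So this function is infinite on $E\cap aB$, and $\log r^*_e\ge-\theta$. By Lemma~\ref{l51}, $\log r^*_e\ge-I^*_0$.

\subsection{Upper bound and duality}
The lower bound and Theorem~\ref{t1} give
\[
-I^*_0\le\log r^*_e\le-\sup_{V\in\cH}\theta(V).
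\]
The next proposition shows that these are equalities.

\begin{prop}
For every $\theta<I^*_0$ there is $V\in\cH$ with $\theta(V)\ge\theta$.
\end{prop}

\begin{proof}
Take $M$ from \eqref{close}. For $x\ne0$ define
\[
V(x)=\sup_\phi\Psi(\phi),\qquad\Psi(\phi)=\theta T-I_T(\phi)-M|\phi(T)| .
\]
Here $\phi$ ranges over the admissible paths starting at $x$, together with the trivial path of zero duration and zero cost. Put $V(0)=0$. By \eqref{close},
\begin{equation}\label{pay}
\Psi(\phi)\le M|\phi(0)|-(I^*_0-\theta)T,
\end{equation}
so $|V(x)|\le M|x|$. By scaling, $V$ is homogeneous. Concatenation gives $V(\phi(0))\ge\theta T-I_T(\phi)+V(\phi(T))$ for every admissible path. It remains to prove that $V$ is continuous at each $x\ne0$.

Lower semicontinuity follows from Lemma~\ref{l31}(iv), because a path of finite cost that is uniformly close to an admissible path is admissible.

For upper semicontinuity, let $x_n\to x$ with $V(x_n)\to\ell$. Choose paths $\phi_n$ from $x_n$, of duration $T_n$, with $\Psi(\phi_n)\to\ell$. If infinitely many are trivial, then $\ell=-M|x|\le V(x)$, so assume that none is. By \eqref{pay} the $T_n$ are bounded, and then so are the costs. Extend the $\phi_n$ to a common interval at no extra cost. Along a subsequence, $T_n\to T$ and $\phi_n\to\phi$ uniformly.

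If $\phi$ has no zero in $[0,T]$, lower semicontinuity of the cost gives $\ell\le\Psi(\phi|_{[0,T]})\le V(x)$. Otherwise let $t_0\in(0,T]$ be its first zero, and let $0<s<t_0$. For large $n$, applying \eqref{pay} to the part of $\phi_n$ between $s$ and $T_n$ gives
\[
\Psi(\phi_n)\le\theta s-I_s(\phi_n)+M|\phi_n(s)| .
\]
Hence $\ell\le\Psi(\phi|_{[0,s]})+2M|\phi(s)|\le V(x)+2M|\phi(s)|$. Letting $s\uparrow t_0$ gives $\ell\le V(x)$.
\end{proof}

\subsection{Assumption (C) cannot be omitted}\label{s53}
Let $Y$ be an $M/M/1$ queue with rates $\lambda<\mu$, and let $X=\sqrt Y$, with $m$ the counting measure. Then $\cE=\R_+$. A displacement of $Z_a$ by $\delta$ before time $T$ requires at least $\delta^2a^2$ jumps of $Y$ before time $aT$. This has probability $o(e^{-ca})$ for every $c$, uniformly in the starting point. So (L) holds, with cost $0$ on constant paths and $\infty$ on all others, whatever $\lambda$ and $\mu$ are.

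On the other hand, $X$ has the same essential spectral radius as $Y$, namely $\exp(-(\sqrt\mu-\sqrt\lambda)^2)$ by \cite[Proposition~7.1]{IR}. This completes the proof of Theorem~\ref{t2}.

\section{Applications to Jackson networks}\label{s6}

Throughout this section we assume (J). For $s\in\R^d_+$, $\alpha\in\R^d$ and $\Lambda\subset\{1,\dots,d\}$ put
\begin{gather*}
R_s(\alpha)=\sum_{i=1}^d\lambda_i(e^{\alpha_i}-1)+\sum_{i=1}^ds_i\mu_i\Bigl(\sum_{j=0}^dq_{ij}e^{\alpha_j-\alpha_i}-1\Bigr),\\
H_\Lambda(\alpha)=\max\{R_s(\alpha):s\in[0,1]^d,\ s_i=1\text{ for }i\in\Lambda\},\\
L_\Lambda(v)=\sup_{\alpha\in\R^d}\bigl(\la\alpha,v\ra-H_\Lambda(\alpha)\bigr).
\end{gather*}
The function $R_s(\alpha)$ is affine in $s$ and convex in $\alpha$.

We use the following result of \cite{AD,DE,IR00}, in the form recorded in \cite[Section~7]{IR}. The network satisfies (L) on $\cE=\R^d_+$, with
\[
I_T(\phi)=\int_0^TL_{\Lambda(\phi(t))}(\dot\phi(t))\,dt,\qquad\Lambda(x)=\{i:x_i>0\},
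\]
for absolutely continuous $\phi$, and $I_T(\phi)=\infty$ otherwise. The functions $L_\Lambda$ are finite and convex, so (C) holds too.

Introduce the matrices
\[
A=\mathrm{diag}(\nu)(\mathrm{Id}-Q),\qquad g=A^{-1},\qquad\text{so that}\quad g_{ij}=G_{ij}/\nu_j .
\]
The off-diagonal entries of $A$ are non-positive. Its row sums $\nu_iq_{i0}$ and its column sums $\lambda_j$ are non-negative. In the variables $w_i=e^{\alpha_i}-1$ we have $\sum_i\lambda_iw_i=\sum_i(Aw)_i$, and therefore
\begin{equation}\label{RA}
R_s(\alpha)=\sum_{i=1}^d(Aw)_i\Bigl(1-\frac{s_i}{\rho_i(1+w_i)}\Bigr).
\end{equation}

\subsection{Proof of Theorem~\ref{t3}}
For $\Lambda\ne\emptyset$ with complement $\Lambda^c$, consider the Schur complement
\[
A^\Lambda=A_{\Lambda\Lambda}-A_{\Lambda\Lambda^c}A_{\Lambda^c\Lambda^c}^{-1}A_{\Lambda^c\Lambda}.
\]
By the Neumann series, $A_{\Lambda^c\Lambda^c}^{-1}$ exists and has non-negative entries. The {\it harmonic extension} of $u\in\R^\Lambda_+$ is the vector $w\in\R^d_+$ equal to $u$ on $\Lambda$ and to $-A_{\Lambda^c\Lambda^c}^{-1}A_{\Lambda^c\Lambda}u$ on $\Lambda^c$. It satisfies $Aw=A^\Lambda u$ on $\Lambda$ and $Aw=0$ on $\Lambda^c$.

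\begin{lemma}\label{l61}
We have $g_{ij}\le\min\{g_{ii},g_{jj}\}$ for all $i,j$. Moreover, suppose that $u,u'\in\R^\Lambda_+$ are both non-decreasing along an enumeration of $\Lambda$ that begins with $i$. Then
\[
\la u',A^\Lambda u\ra\ge u_iu'_i/g_{ii}.
\]
\end{lemma}

\begin{proof}
Let $w$ be the harmonic extension of the vector $\1$ of ones on $\Lambda$. Since $A_{\Lambda^c\Lambda^c}(\1-w)_{\Lambda^c}=(A\1)_{\Lambda^c}\ge0$, we have $w\le\1$. Consequently
\[
A^\Lambda\1=(A\1)_\Lambda-A_{\Lambda\Lambda^c}(\1-w)_{\Lambda^c}\ge0 .
\]
For $\Lambda=\{j\}$ the vector $Aw$ is a multiple of $e_j$, so $w_i=g_{ij}/g_{jj}$ and $g_{ij}\le g_{jj}$. The same arguments for the transpose $A^{\top}$ show that $g_{ij}\le g_{ii}$ and that the column sums of $A^\Lambda$ are non-negative. For general $\Lambda$ and $i\in\Lambda$, the identity $w=gAw$ now gives
\begin{equation}\label{cap}
1=\sum_{j\in\Lambda}g_{ij}(A^\Lambda\1)_j\le g_{ii}\la\1,A^\Lambda\1\ra .
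\end{equation}

The off-diagonal entries of $A^\Lambda$ are non-positive. So a partial row or column sum that includes the diagonal entry is at least the full sum, and is therefore non-negative. It follows that $\la\1_S,A^\Lambda\1_{S'}\ra\ge0$ whenever $S\subset S'$ or $S'\subset S$.

By monotonicity we can write $u=\sum_kb_k\1_{S_k}$ and $u'=\sum_kb'_k\1_{S_k}$, where $\Lambda=S_1\supset S_2\supset\cdots$, all coefficients are non-negative, $b_1=u_i$ and $b_1'=u_i'$. Every term in the expansion of $\la u',A^\Lambda u\ra$ is then non-negative. Keep only $b_1b_1'\la\1,A^\Lambda\1\ra$ and use \eqref{cap}.
\end{proof}

For an ergodic network and $1<p<\infty$, put
\[
\beta_i=-\tfrac1p\log\rho_i,\qquad u_i=\rho_i^{-1/p}-1,\qquad u'_i=\rho_i^{-1/p'}-1,\qquad V_p(x)=\la\beta,x\ra .
\]
In this notation $\theta_p=\min_iu_iu'_i/g_{ii}$.

\begin{prop}\label{p61}
For an ergodic network, $\theta(V_p)=\theta_p$. Moreover, if $i$ attains the minimum defining $\theta_p$, then
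\begin{equation}\label{att}
L_{\{i\}}(v)=\la\beta,v\ra+\theta_p\qquad\text{for}\quad v=\frac{u_i-u'_i}{g_{ii}}\,e_i .
\end{equation}
\end{prop}

\begin{proof}
Let $\Lambda\ne\emptyset$, let $w$ be the harmonic extension of $u_\Lambda$, and let $\alpha_j=\log(1+w_j)$. Then $\alpha=\beta$ on $\Lambda$, and the terms of \eqref{RA} indexed by $\Lambda^c$ vanish. Since $\rho_j(1+u_j)(1+u'_j)=1$,
\[
H_\Lambda(\alpha)=-\la u'_\Lambda,A^\Lambda u_\Lambda\ra\le-\theta_p .
\]
The inequality is Lemma~\ref{l61}, with $\Lambda$ enumerated by decreasing load $\rho_j$. Hence
\begin{equation}\label{sub}
L_\Lambda(v)\ge\la\beta,v\ra+\theta_p\qquad\text{whenever $v=0$ on }\Lambda^c .
\end{equation}
An absolutely continuous path satisfies $\dot\phi_j=0$ almost everywhere on $\{\phi_j=0\}$. Integrating \eqref{sub} along admissible paths therefore gives $\theta(V_p)\ge\theta_p$.

It remains to prove ``$\le$'' in \eqref{att}, since a linear path along the $i$-th axis then gives $\theta(V_p)\le\theta_p$. We use vectors of the type introduced in \cite{IT}. Put
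\[
w_j=u_i\frac{g_{ji}}{g_{ii}},\qquad w'_j=u'_i\frac{g_{ij}}{g_{ii}},\qquad s_j=\rho_j(1+w_j)(1+w'_j).
\]
Then $Aw=(u_i/g_{ii})e_i$, $A^{\top}w'=(u'_i/g_{ii})e_i$ and $s_i=1$.

We claim that $w\le u$. If $\rho_j\le\rho_i$, then $w_j\le u_i\le u_j$. If $\rho_j>\rho_i$, then $u'_j<u'_i$, and the minimality of $i$ gives $u_j\ge u_ig_{jj}/g_{ii}\ge w_j$. In the same way $w'\le u'$. So $s\in[0,1]^d$, and $H_{\{i\}}\ge R_s$.

At the point $\alpha_j=\log(1+w_j)$, formula \eqref{RA} and its derivative, with $s$ held fixed, give
\[
R_s(\alpha)=-\theta_p,\qquad\frac{\partial R_s}{\partial\alpha_j}(\alpha)=(Aw)_j(1+w'_j)-(A^{\top}w')_j(1+w_j)=v_j .
\]
By convexity, $\alpha$ maximizes $\la\cdot,v\ra-R_s$. Hence $L_{\{i\}}(v)\le\la\alpha,v\ra+\theta_p=\la\beta,v\ra+\theta_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
In the ergodic case take $p=2$. Theorem~\ref{t1} and Proposition~\ref{p61} give $\log r^*_e\le-\theta(V_2)=-\theta_2$. Since $u=u'$, equation \eqref{att} says that the constant loop at $e_i$ has cost $\theta_2$ per unit time. Theorem~\ref{t2} then gives the reverse inequality, which is the bound of \cite{IT}.

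Suppose now that $\max_i\rho_i\ge1$. By \cite[Corollary~7.1]{IR}, $\log r^*=-L_\emptyset(0)=\inf_\alpha H_\emptyset(\alpha)$, which is the infimum in the statement. Put $\Phi(s)=\inf_\alpha R_s(\alpha)$. This function is finite, non-positive, concave and upper semicontinuous on $\R^d_+$. By \eqref{RA}, the convex function $R_\rho$ vanishes at $0$ together with its gradient, so $\Phi(\rho)=0$.

By the minimax theorem, $\log r^*=\Phi(s^*)$ for some $s^*\in[0,1]^d$. The segment from $s^*$ to $\rho$ contains a point $s$ with $\max_js_j=1$, say $s_i=1$. Concavity gives $\Phi(s)\ge\Phi(s^*)$. Using the constant loop at $e_i$ in Theorem~\ref{t2}, we obtain
\[
\log r^*_e\ge\inf_\alpha H_{\{i\}}(\alpha)\ge\Phi(s)\ge\log r^*\ge\log r^*_e .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{t4}}
It suffices to show that $t^{-1}\log\|P^t\|_e\to-\theta_p$ as $t\to\infty$. The isometry $f\mapsto\pi^{1/p}f$ from $L^p(\pi)$ onto $\ell^p(\Z^d_+)$ transforms $P^t$ into the matrix
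\[
k_t(x,y)=\P_x(X(t)=y)\Bigl(\frac{\pi(x)}{\pi(y)}\Bigr)^{1/p}=\P_x(X(t)=y)\,e^{\la\beta,y-x\ra}.
\]
We construct the network, for all starting points at once, from a marked Poisson process $N(t)$ of rate $\sum_i(\lambda_i+\mu_i)$. Each event is an arrival or a potential service with its routing, and a potential service at an empty queue is ignored.

\smallskip
{\it Upper bound.} Let $b=\sum_i\beta_i$, so that $\la\beta,X(t)-X(0)\ra\le bN(t)$. For $M$ large enough, Chernoff's bound gives
\[
\E\bigl(e^{bN(t)};\,N(t)>Mt\bigr)\le e^{-\theta_pt}\qquad\text{for all }t>0 .
\]
Let $t\ge1/M$, $n_t=\lceil2Mt\rceil$ and $K_t=\{0,\dots,n_t-1\}^d$. For $x\notin K_t$ put $\bar x_j=\min\{x_j,n_t\}$. On $\{N(t)\le Mt\}$, no queue of initial length at least $n_t$ empties by time $t$. So the networks started at $x$ and at $\bar x$ have the same increments on $[0,t]$. For the latter network, the rescaled path $Z_t$ lies in the closed set
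\[
F=\bigl\{\psi:M\le\max\nolimits_j\psi_j(s)\le4M\text{ for }0\le s\le1\bigr\}.
\]
Apply \eqref{var} with $a=t$ and $\Psi(\psi)=\la\beta,\psi(1)-\psi(0)\ra$. Since $\theta(V_p)=\theta_p$, we obtain
\begin{equation}\label{rows}
\sup_{x\notin K_t}\sum_yk_t(x,y)\le e^{-\theta_pt+o(t)} .
\end{equation}

The time reversal $\tilde X$ of $X$ is the Jackson network with arrival rates $\nu_iq_{i0}$, service rates $\mu_i$ and routing probabilities $\nu_jq_{ji}/\nu_i$; see \cite{Kelly}. It satisfies (J) with the same $\nu$, and its matrix $A$ is $A^{\top}$. Thus it has the same numbers $g_{ii}$ and the same $\theta_{p'}=\theta_p$. Since
\[
k_t(x,y)=\P_y(\tilde X(t)=x)\bigl(\pi(y)/\pi(x)\bigr)^{1/p'},
\]
the bound \eqref{rows} also holds for the column sums with $y\notin K_t$, after enlarging $M$ if necessary.

By interpolation between $\ell^1$ and $\ell^\infty$, the matrix $k_t(x,y)\1_{\{x,y\notin K_t\}}$ has norm at most $e^{-\theta_pt+o(t)}$ on $\ell^p$. It differs from $k_t$ by an operator of finite rank. Hence $\|P^t\|_e\le e^{-\theta_pt+o(t)}$.

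\smallskip
{\it Lower bound.} Take $i$ and $v$ as in \eqref{att}, and let $\phi(s)=(|v|+2)e_i+sv$ on $[0,1]$. Let $x_t$ be a lattice point nearest to $t\phi(0)$, and let $0<\delta<1$. Apply \eqref{lb} to the tube of radius $\delta$ around $\phi$. There are only polynomially many possible endpoints, so some $y_t$ with $|y_t-x_t-tv|\le\delta t+1$ satisfies
\[
\P_{x_t}\bigl(X(t)=y_t,\ X_i>0\text{ on }[0,t]\bigr)\ge e^{-tL_{\{i\}}(v)-o(t)} .
\]
On this event, adding customers to queue $i$ at time $0$ does not change the increments. By \eqref{att},
\[
k_t(x_t+ne_i,\,y_t+ne_i)\ge e^{-(\theta_p+\delta|\beta|)t-o(t)}\qquad\text{uniformly in }n\ge0 .
\]
Unit vectors tend weakly to zero in $\ell^p$, so the corresponding entries of any compact operator tend to zero as $n\to\infty$. The right-hand side is therefore a lower bound for $\|P^t\|_e$. Letting $t\to\infty$ and then $\delta\to0$ completes the proof.\qed

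\subsection{Proof of Theorem~\ref{t5}}
The operator $P^1-\Pi$ on $L^2(\pi)$ has spectral radius $e^{-\eta}$. By Theorem~\ref{t4} its essential spectral radius is $e^{-\theta_2}$. Hence $0\le\eta\le\theta_2$.

We use a commutation relation of a kind familiar for birth and death processes \cite{CJ}. Let $\nabla_kf(x)=f(x+e_k)-f(x)$. The operators $\nabla_k$ and $\cG$ are bounded on $L^2(\pi)$. The transitions available at $x$ and at $x+e_k$ differ only by the services at queue $k$ when $x_k=0$. Hence $\nabla\cG=\hat\cG\nabla$, where for $F=(F_1,\dots,F_d)$
\begin{equation}\label{comm}
(\hat\cG F)_k=\cG F_k-\mu_k\1_{\{x_k=0\}}\Bigl(F_k-\sum_{j=1}^dq_{kj}F_j\Bigr).
\end{equation}

{\it Networks without cycles.} Here $G_{ii}=1$, which gives the stated value of $\theta_2$. Suppose that $\eta<\theta_2$. Then $P^1-\Pi$ has an eigenvalue of modulus $e^{-\eta}$ with a finite-dimensional eigenspace. This space consists of functions of mean zero and is invariant under $\cG$. So there is a non-constant complex $f\in L^2(\pi)$ with $\cG f=-\zeta f$ and $\operatorname{Re}\zeta=\eta$.

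Let $F=\nabla f$. Since there is no cycle, we can choose $k$ such that $F_k\not\equiv0$ while $F_j\equiv0$ whenever $q_{kj}>0$. By \eqref{comm}, $(\cG-\mu_k\1_{\{x_k=0\}})F_k=-\zeta F_k$. The off-diagonal entries of $\cG$ are non-negative, so taking moduli gives
\begin{equation}\label{kato}
(\cG-\mu_k\1_{\{x_k=0\}})|F_k|\ge-\eta|F_k| .
\end{equation}

Fix $\theta\in(\eta,\theta_2)$ and put $\gamma=\sqrt{\theta g_{kk}}$, $w_j=\gamma g_{kj}/g_{kk}$ and $h(x)=\prod_j(1+w_j)^{x_j}$. By Lemma~\ref{l61}, $g_{kj}\le\sqrt{g_{kk}g_{jj}}$, so
\[
w_j\le\sqrt{\theta g_{jj}}<\rho_j^{-1/2}-1 .
\]
Thus $h\in L^2(\pi)$, and $\rho_k(1+\gamma)^2<1$. The adjoint $\cG^*$ generates the reversed network, and $A^{\top}w=(\gamma/g_{kk})e_k$. Formula \eqref{RA} for that network, with $s_j=\1_{\{x_j>0\}}$, gives
\[
\frac{\cG^*h}{h}=\frac{\gamma}{g_{kk}}\Bigl(1-\frac1{\rho_k(1+\gamma)}\Bigr)+\frac{\gamma}{1+\gamma}\,\frac{\mu_k}{G_{kk}}\1_{\{x_k=0\}}\le-\theta+\mu_k\1_{\{x_k=0\}} .
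\]
Integrating \eqref{kato} against $h\pi$ yields $-\eta\,\pi(h|F_k|)\le-\theta\,\pi(h|F_k|)$. This contradicts $\eta<\theta$, so $\eta=\theta_2$.

\smallskip
{\it Networks with a cycle.} Now $Q$ has spectral radius $\sigma\in(0,1)$, with a non-zero eigenvector $\xi\ge0$, $Q\xi=\sigma\xi$. Take $\mu_i=1$ and $\lambda_i=\eps$ for all $i$, with $\eps>0$ small enough for ergodicity.

For $f(x)=\la\xi,x\ra$ we have $\nabla f=\xi$, and \eqref{comm} gives $\hat\cG\xi\ge-(1-\sigma)\xi$. The operator $\hat\cG+c$ preserves positivity for large $c$, so
\[
\nabla(P^t-\Pi)f=e^{t\hat\cG}\xi\ge e^{-(1-\sigma)t}\xi .
\]
Hence $\eta\le1-\sigma$. On the other hand, $q_{ii}=0$ and $(Q^n)_{ii}\le\sigma^n$, so
\[
G_{ii}\le1+\sum_{n\ge2}\sigma^n<\frac1{1-\sigma}.
\]
As $\eps\to0$ we have $\theta_2\to\min_i1/G_{ii}>1-\sigma$. Therefore $\eta<\theta_2$ for small $\eps$.\qed

\end{document}
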